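\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Thresholds on star graphs by completing the square]{Thresholds for doubly nonlinear NLS ground states on star graphs by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorems of Adami, Boni and Dovetta on ground states of the NLS energy on star graphs with a focusing power nonlinearity and a focusing point nonlinearity at the vertex. Completing the square at a frequency chosen according to the competitor bounds its energy from below by explicit functions of one variable. Existence, non--existence, uniqueness and symmetry all follow from this bound, with no use of compactness, rearrangements or the Euler--Lagrange equation. The same bound shows that the radial state is a strict local minimizer at every mass.
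\end{abstract}

\maketitle

\section{Introduction}

This note concerns the minimization of the energy
\begin{equation}\label{F}
F(u)=\frac12\int_{S_N}|u'|^2\,dx-\frac1p\int_{S_N}|u|^p\,dx-\frac1q|u(0)|^q,
\qquad p\in(2,6),\quad q\in(2,4),
\end{equation}
on the star graph $S_N$, which consists of $N$ copies $\HH_1,\dots,\HH_N$ of $\R^+=[0,+\infty)$ sharing the point $0$. An element of $H^1(S_N)$ is a family $u=(u_1,\dots,u_N)$ of real or complex valued functions in $H^1(\R^+)$ with a common value $u(0)$ at the vertex. For $\mu>0$ we write
\[
H^1_\mu(S_N):=\Big\{u\in H^1(S_N)\,:\,\int_{S_N}|u|^2\,dx=\mu\Big\},
\]
and we call \emph{ground state at mass $\mu$} any minimizer of $F$ in this set. A function is \emph{radial} if $u_1=\dots=u_N$. As $F$ is invariant under $u\mapsto e^{i\theta}u$, uniqueness is always meant up to a constant phase (a sign, in the real case).

\smallskip
Without the vertex term there are no ground states when $N\geq3$, because a soliton escaping along one half--line does better than any function on the graph \cite{ACFN12,AST15}. A linear attractive delta ($q=2$) restores existence for small masses \cite{ACFN14}, and on the line the doubly nonlinear energy \eqref{F} has ground states at every mass \cite{BD21}. For star graphs the problem was solved by Adami, Boni and Dovetta \cite{ABD}, whose work was later extended to other non--compact graphs in \cite{BD22}. Their main theorem reads as follows.

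\begin{theorem}[{\cite[Theorem 1.1]{ABD}}]\label{thm1}
Assume $N\geq3$, $p\in(2,6)$, $q\in(2,4)$ and $q\neq\frac p2+1$. There is a number $\mu_{p,q}\in(0,+\infty)$, depending also on $N$, such that the set of masses at which $F$ has a ground state is
\begin{itemize}
\item[(i)] $(0,\mu_{p,q}]$, when $q<\frac p2+1$;
\item[(ii)] $[\mu_{p,q},+\infty)$, when $q>\frac p2+1$.
\end{itemize}
At each of these masses the ground state is unique and, up to a phase, it is positive, radial and strictly decreasing along the half--lines.
\end{theorem}

The condition $N\geq3$ is implicit in \cite{ABD}. It is necessary, since for $N\leq2$ ground states exist at all masses, as the proof below also shows. For the remaining value of $q$, the threshold is on the number of half--lines.

\begin{theorem}[{\cite[Theorem 1.2]{ABD}}]\label{thm2}
Assume $p\in(2,6)$ and $q=\frac p2+1$. There is an integer $N_p\geq2$ such that $F$ has a ground state
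\begin{itemize}
\item[(i)] at every mass, when $N\leq N_p$;
\item[(ii)] at no mass, when $N>N_p$.
\end{itemize}
In case \emph{(i)} the ground state at each mass is unique and, up to a phase, it is positive, radial and strictly decreasing along the half--lines.
\end{theorem}

The proof in \cite{ABD} starts by classifying the positive stationary states and showing, through a computation from \cite{BD21}, that their mass increases with the frequency. It then uses two concentration--compactness arguments for existence, and rearrangements with a second variation for symmetry. The threshold is obtained by differentiating the radial energy level in $\mu$ and studying its behaviour for small and large masses.

Our purpose is to give a proof that needs none of these steps, nor the minimality of the soliton on the line. It rests on two observations. First, if the radial states are labelled by their value $h$ at the vertex, then their frequency is an explicit function $\Omega(h)$, and their mass is an integral whose integrand is visibly increasing in $h$. Second, the energy of an \emph{arbitrary} function $u$ can be estimated by completing the square at the frequency
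\begin{equation}\label{choice}
\omega=\max\Big\{\Omega(|u(0)|),\ \tfrac2p\|u\|_\infty^{p-2}\Big\}.
\end{equation}
The resulting bound is the smaller of the energies of the radial state and of the soliton, and only the radial state can attain it. This leaves two numbers to be compared, which is done by scaling.

Completing the square is a classical device, associated with Bogomol'nyi \cite{Bog} and Modica--Mortola \cite{MM}, and a related first--order argument underlies the sharp inequalities of Sz.-Nagy \cite{Nagy}. The idea that existence is decided by comparing the radial state with the soliton comes from \cite{ACFN12,ACFN14,ABD}, and the rescalings we use appear in \cite{AST16,BD22}. For phase--plane quadratures on graphs see the review \cite{KNP}, and for the relation between energy and action levels, which is behind definition \eqref{L} below, see \cite{DST}. The closest earlier reduction to finitely many variables that we know of replaces a function by pieces of solitons, one for each half--line (\cite[Theorem 4.1]{AST15} and \cite{ACFN16}). What we add is the choice \eqref{choice}, together with the two estimates it leads to (Lemmas \ref{lem:low} and \ref{lem:high}). No result from the works just cited is used in the proofs.

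As a by--product we recover the variational part of \cite[Proposition 1.4]{ABD}, which is proved there by the method of \cite{ACFN16}. We do not discuss the time--dependent equation.

\begin{proposition}\label{prop:loc}
For all $N\geq1$, $p\in(2,6)$, $q\in(2,4)$ and $\mu>0$, the energy $F$ has a positive, radial and decreasing local minimizer in $H^1_\mu(S_N)$. It is strict up to a phase, and it is the ground state whenever there is one.
\end{proposition}

Section \ref{sec:prel} contains the scaling, the basic identity and the construction of the radial states. In Section \ref{sec:char} we prove the lower bounds and identify the ground states. Theorems \ref{thm1}--\ref{thm2} are deduced in Section \ref{sec:main}, and Proposition \ref{prop:loc} in Section \ref{sec:loc}.

\smallskip
\textbf{Notation.} The exponents $p\in(2,6)$ and $q\in(2,4)$ are fixed throughout, and $\|\cdot\|_r$ is the $L^r$ norm on the domain of the function at hand. A radial function and its restriction to a half--line are denoted by the same letter. We identify $S_2$ with $\R$.

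\section{Preliminaries}\label{sec:prel}

\subsection{Reduction to unit mass}
For $\tau\geq0$ set
\[
F_\tau(u):=\frac12\|u'\|_2^2-\frac1p\|u\|_p^p-\frac\tau q|u(0)|^q .
\]
The map $u\mapsto u_\mu$, where $u_\mu(x):=\mu^{\frac2{6-p}}u\big(\mu^{\frac{p-2}{6-p}}x\big)$, is a homeomorphism of $H^1_1(S_N)$ onto $H^1_\mu(S_N)$, and
\begin{equation}\label{scaling}
F(u_\mu)=\mu^{\frac{p+2}{6-p}}F_\tau(u),\qquad\text{with}\quad \tau=\mu^\gamma,\quad \gamma:=\frac{2q-p-2}{6-p}.
\end{equation}
It is therefore enough to study $F_\tau$ on $H^1_1(S_N)$.

\subsection{Completing the square}
Given $\omega>0$, for all $t\geq0$ such that $\frac2pt^{p-2}\leq\omega$ define
\[
g_\omega(t):=t\sqrt{\omega-\tfrac2p\,t^{p-2}},\qquad G_\omega(t):=\int_0^tg_\omega(s)\,ds .
\]
Let $0\leq a<b\leq+\infty$, and let $v\in H^1(a,b)$ be non--negative with $\frac2p\|v\|_\infty^{p-2}\leq\omega$. Since $g_\omega(v)^2=\omega v^2-\frac2pv^p$ and $g_\omega(v)v'=(G_\omega(v))'$, for either choice of the sign we have
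\begin{equation}\label{square}
\int_a^b\Big(\frac{|v'|^2}2-\frac{v^p}p+\frac{\omega v^2}2\Big)dx
=\frac12\int_a^b\big(v'\pm g_\omega(v)\big)^2dx\pm\big[G_\omega(v(a))-G_\omega(v(b))\big],
\end{equation}
where $v(+\infty)=0$.

\subsection{The radial states}
Fix $N\geq1$ and $\tau\geq0$. The function
\[
\Omega(h):=\frac2p\,h^{p-2}+\frac{\tau^2}{N^2}\,h^{2q-4}
\]
is an increasing homeomorphism of $[0,+\infty)$ onto itself, and it is chosen so that
\begin{equation}\label{vertex}
Ng_{\Omega(h)}(h)=\tau h^{q-1}\qquad\text{for every }h>0 .
\end{equation}
For $h>0$, the function $1/g_{\Omega(h)}$ is positive on $(0,h)$. It is not integrable near $0$, while it is integrable near $h$, where it has at worst an inverse square root singularity. Hence $t\mapsto\int_t^h ds/g_{\Omega(h)}(s)$ is a decreasing bijection of $(0,h]$ onto $\R^+$. Its inverse $\eta_h$ is positive and strictly decreasing, and it solves
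\begin{equation}\label{ode}
\eta_h'=-g_{\Omega(h)}(\eta_h),\qquad\eta_h(0)=h .
\end{equation}
We regard $\eta_h$ as a radial function on $S_N$. The substitutions $t=\eta_h(x)$ and $t=hy$ give its mass:
\begin{equation}\label{mass}
m(h)=N\int_0^h\frac{t\,dt}{\sqrt{\Omega(h)-\frac2pt^{p-2}}}
=N\int_0^1\frac{y\,dy}{\sqrt{\frac2p(1-y^{p-2})\,h^{p-6}+\frac{\tau^2}{N^2}\,h^{2q-8}}}\,.
\end{equation}
This is finite and $|\eta_h'|\leq\sqrt{\Omega(h)}\,\eta_h$, so $\eta_h\in H^1(S_N)$. Finally, we set
\begin{equation}\label{L}
L_{N,\tau}(h):=NG_{\Omega(h)}(h)-\frac\tau q\,h^q-\frac12\,\Omega(h),\qquad h>0 .
\end{equation}

\begin{lemma}\label{lem:L}
There is exactly one $h_*>0$ with $m(h_*)=1$. It is the unique minimum point of $L_{N,\tau}$, and $L_{N,\tau}(h_*)<0$.
\end{lemma}

\begin{proof}
Since $p<6$ and $q<4$, the last integrand in \eqref{mass} increases strictly from $0$ to $+\infty$ as $h$ runs through $(0,+\infty)$. By dominated and monotone convergence, $m$ is continuous and increases strictly from $0$ to $+\infty$. This gives $h_*$. Next, by Tonelli's theorem and \eqref{vertex},
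\[
\begin{split}
\frac12\int_0^hm(k)\,\Omega'(k)\,dk
&=N\int_0^h\int_t^h\frac{t\,\Omega'(k)}{2\sqrt{\Omega(k)-\frac2pt^{p-2}}}\,dk\,dt\\
&=N\int_0^h\big(g_{\Omega(h)}(t)-g_{\Omega(t)}(t)\big)\,dt
=NG_{\Omega(h)}(h)-\frac\tau q\,h^q .
\end{split}
\]
Thus $L_{N,\tau}(h)=\frac12\int_0^h(m(k)-1)\,\Omega'(k)\,dk$. The integrand is negative for $k<h_*$ and positive for $k>h_*$, and the lemma follows.
\end{proof}

From now on we write
\[
\eta_{N,\tau}:=\eta_{h_*}\in H^1_1(S_N),\qquad\ell(N,\tau):=\min_{h>0}L_{N,\tau}(h)<0 .
\]

\begin{remark*}
By \eqref{ode} and \eqref{vertex}, $\eta_h''+\eta_h^{p-1}=\Omega(h)\eta_h$ and $N\eta_h'(0)=-\tau h^{q-1}$. So $\eta_{N,\tau}$ is the radial stationary state made of $N$ soliton tails, and $\eta_{2,0}$ is the soliton of unit mass on the line. We shall not need these facts.
\end{remark*}

\section{Lower bounds and identification of the ground states}\label{sec:char}

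The next two lemmas correspond to the two possibilities in \eqref{choice}. In both we use that $|u|\in H^1_1(S_N)$ and $F_\tau(|u|)\leq F_\tau(u)$ for every $u\in H^1_1(S_N)$.

\begin{lemma}\label{lem:low}
Let $\tau\geq0$, and let $u\in H^1_1(S_N)$ satisfy $\frac2p\|u\|_\infty^{p-2}\leq\Omega(|u(0)|)$. Then
\[
F_\tau(u)\geq\ell(N,\tau)=F_\tau(\eta_{N,\tau}).
\]
If $\tau>0$, equality holds only when $u=e^{i\theta}\eta_{N,\tau}$ for some $\theta\in\R$.
\end{lemma}

\begin{proof}
Put $v:=|u|$ and $h:=v(0)$. The assumption forces $h>0$. Adding up \eqref{square} over the $N$ half--lines, with $\omega=\Omega(h)$ and the plus sign, we obtain
\begin{equation}\label{identity}
F_\tau(v)=L_{N,\tau}(h)+\frac12\int_{S_N}\big(v'+g_{\Omega(h)}(v)\big)^2dx .
\end{equation}
Hence $F_\tau(u)\geq\ell(N,\tau)$. The function $\eta_{N,\tau}$ has its maximum at the vertex, so \eqref{identity} applies to it, and \eqref{ode} gives $F_\tau(\eta_{N,\tau})=\ell(N,\tau)$.

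Suppose now that $\tau>0$ and $F_\tau(u)=\ell(N,\tau)$. By \eqref{identity} and Lemma \ref{lem:L}, $h=h_*$ and every $v_i$ solves \eqref{ode}. In particular $v_i$ is non--increasing and takes its values in $[0,h]$. On this interval $g_{\Omega(h)}$ is Lipschitz, because $\Omega(h)>\frac2ph^{p-2}$. Uniqueness for the Cauchy problem gives $v=\eta_{N,\tau}>0$. Then $w:=u/v$ is continuous, locally $H^1$ and of modulus one, so that $|u'|^2=|v'|^2+v^2|w'|^2$. Since $F_\tau(u)=F_\tau(v)$, the function $w$ is constant.
\end{proof}

\begin{lemma}\label{lem:high}
Let $\tau>0$, and let $u\in H^1_1(S_N)$ satisfy $\frac2p\|u\|_\infty^{p-2}>\Omega(|u(0)|)$. Then
\[
F_\tau(u)>\min\{\ell(2,0),\,\ell(N,\tau)\}.
\]
\end{lemma}

\begin{proof}
We may assume $u\geq0$. Put $h:=u(0)$, $M:=\|u\|_\infty$ and $\omega:=\frac2pM^{p-2}$. Since $\Omega(h)<\omega<\Omega(M)$, there is $k\in(h,M)$ with $\Omega(k)=\omega$. After relabelling the half--lines, $M=u_1(x_0)$ for some $x_0>0$. We apply \eqref{square} with the minus sign on $(0,x_0)\subset\HH_1$, and with the plus sign on $(x_0,+\infty)\subset\HH_1$ and on the other half--lines. Discarding the squares, we get
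\[
F_\tau(u)+\frac\omega2\geq\big[G_\omega(M)-G_\omega(h)\big]+G_\omega(M)+(N-1)G_\omega(h)-\frac\tau q\,h^q ,
\]
that is,
\begin{equation}\label{bound}
F_\tau(u)\geq2G_\omega(M)-\frac\omega2+B(h),\qquad\text{where}\quad B(t):=(N-2)G_\omega(t)-\frac\tau q\,t^q .
\end{equation}
We claim that
\begin{equation}\label{strict}
F_\tau(u)>2G_\omega(M)-\frac\omega2+\min\{0,B(k)\}.
\end{equation}
Suppose first that $h>0$. On $(0,M)$ the function
\[
\frac{B'(t)}t=(N-2)\sqrt{\omega-\tfrac2p\,t^{p-2}}-\tau t^{q-2}
\]
is negative if $N\leq2$ and strictly decreasing if $N\geq3$. In both cases $B$ has no local minimum in $(0,M)$. Therefore $B(h)>\min\{B(0),B(k)\}$, and \eqref{strict} follows since $B(0)=0$. If instead $h=0$, it suffices to show that \eqref{bound} is strict. Equality would give $u_1'=g_\omega(u_1)\leq\sqrt\omega\,u_1$ on $(0,x_0)$, whence $M\leq e^{\sqrt\omega x_0}u_1(0)=0$, which is false. This proves the claim.

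To conclude, observe that by \eqref{L} and $k<M$,
\[
\begin{split}
2G_\omega(M)-\frac\omega2&=L_{2,0}(M)\geq\ell(2,0),\\
2G_\omega(M)-\frac\omega2+B(k)&\geq NG_\omega(k)-\frac\tau q\,k^q-\frac\omega2=L_{N,\tau}(k)\geq\ell(N,\tau).
\end{split}
\]
Together with \eqref{strict}, these two relations give the result.
\end{proof}

\begin{proposition}\label{prop:crit}
Let $N\geq1$ and $\tau>0$. Then $F_\tau$ has a minimizer in $H^1_1(S_N)$ if and only if $\ell(N,\tau)\leq\ell(2,0)$. In that case the minimizers are the functions $e^{i\theta}\eta_{N,\tau}$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:low} and \ref{lem:high}, every $u\in H^1_1(S_N)$ satisfies
\begin{equation}\label{global}
F_\tau(u)\geq\min\{\ell(2,0),\,\ell(N,\tau)\},
\end{equation}
and equality holds exactly when $\ell(N,\tau)\leq\ell(2,0)$ and $u=e^{i\theta}\eta_{N,\tau}$. It remains to check that the right--hand side of \eqref{global} is the infimum of $F_\tau$. The value $\ell(N,\tau)$ is taken at $\eta_{N,\tau}$. As for $\ell(2,0)$, approximate $\eta_{2,0}$ in $H^1(\R)$ by compactly supported functions of unit mass, translate each of them into the interior of $\HH_1$, and extend it by zero to $S_N$. The vertex term vanishes on these functions, so their energies tend to $F_0(\eta_{2,0})=\ell(2,0)$.
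\end{proof}

\section{Proof of Theorems \ref{thm1}--\ref{thm2}}\label{sec:main}

Both theorems come from the following description of the condition in Proposition \ref{prop:crit}.

\begin{lemma}\label{lem:tau}
There are numbers $0=\tau_1=\tau_2<\tau_3<\tau_4<\dots$, with $\tau_N\to+\infty$, such that for all $N\geq1$ and $\tau>0$
\[
\ell(N,\tau)\leq\ell(2,0)\quad\Longleftrightarrow\quad\tau\geq\tau_N .
\]
\end{lemma}

\begin{proof}
Let $D$ be the set of non--negative, non--increasing $v\in H^1(\R^+)$ with $\|v\|_2=1$. For $v\in D$, the radial function $u_i(x):=v(Nx)$ has unit mass and satisfies the assumption of Lemma \ref{lem:low}. Moreover, $\eta_{N,\tau}$ is of this form. Computing $F_\tau(u)$, we find
\begin{equation}\label{formula}
\ell(N,\tau)=\min_{v\in D}\Big\{\frac{N^2}2\|v'\|_2^2-\frac1p\|v\|_p^p-\frac\tau q\,v(0)^q\Big\},\qquad\tau\geq0 .
\end{equation}
The minimum is attained, and every $v\in D$ has $\|v'\|_2>0$ and $v(0)>0$. Hence $\ell$ is strictly increasing in $N$, strictly decreasing in $\tau$, and tends to $-\infty$ as $\tau\to+\infty$. It is also continuous in $\tau$. Indeed, the infimum over $D$ of the expression in braces is a concave function of $\tau\in\R$, and it is finite everywhere, being at least $\ell(N,0)$ for $\tau<0$.

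Consequently, for each $N\geq2$ there is a unique $\tau_N\geq0$ with $\ell(N,\tau_N)=\ell(2,0)$. These numbers satisfy the stated equivalence, they increase strictly with $N$, and $\tau_2=0$. For $N=1$ we can take $\tau_1=0$, since $\ell(1,\tau)<\ell(2,0)$ for all $\tau$.

Finally, fix $\tau>0$. If $v\in D$ and $h:=v(0)$, then $h^2=-2\int_0^\infty vv'\,dx\leq2\|v'\|_2$ and $\|v\|_p^p\leq h^{p-2}$. So \eqref{formula} yields
\[
\ell(N,\tau)\geq\inf_{h>0}\Big\{\frac{N^2}8\,h^4-\frac1p\,h^{p-2}-\frac\tau q\,h^q\Big\}.
\]
Because $p-2$ and $q$ lie in $(0,4)$, the right--hand side tends to $0$ as $N\to+\infty$. Since $\ell(2,0)<0$, we get $\tau_N>\tau$ for all large $N$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1}--\ref{thm2}]
By \eqref{scaling}, Proposition \ref{prop:crit} and Lemma \ref{lem:tau}, $F$ has a ground state at mass $\mu$ on $S_N$ if and only if
\[
\mu^\gamma\geq\tau_N .
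\]
When this holds, the ground state is, up to a phase, the rescaling of $\eta_{N,\mu^\gamma}$, which is positive, radial and strictly decreasing. Now $\gamma$ has the sign of $q-\frac p2-1$. If $\gamma\neq0$ and $N\geq3$, then $\tau_N>0$, and Theorem \ref{thm1} follows with $\mu_{p,q}:=\tau_N^{1/\gamma}$. If $\gamma=0$, the condition reads $\tau_N\leq1$, and Theorem \ref{thm2} follows with $N_p:=\max\{N:\tau_N\leq1\}$, which is finite and at least $2$.
\end{proof}

\section{Proof of Proposition \ref{prop:loc}}\label{sec:loc}

\begin{proof}
Let $\tau=\mu^\gamma$. The set
\[
U:=\Big\{u\in H^1_1(S_N)\,:\,\tfrac2p\|u\|_\infty^{p-2}<\Omega(|u(0)|)\Big\}
\]
is open in $H^1_1(S_N)$, because $H^1(S_N)$ embeds in $L^\infty(S_N)$. It contains $\eta_{N,\tau}$, because this function has its maximum at the vertex and $\tau>0$. By Lemma \ref{lem:low}, the functions $e^{i\theta}\eta_{N,\tau}$ are the only minimizers of $F_\tau$ in $U$. The statement now follows from \eqref{scaling} and Proposition \ref{prop:crit}.
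\end{proof}

\end{document}
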